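\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lor}{\mathbb{L}^3}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cxi}{\bar{\xi}}
\newcommand{\pe}{[\varphi,\vec{e}_3]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the classification of singularities of weighted maximal surfaces in $\mathbb{L}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
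\maketitle

\begin{abstract}
Mart\'inez, Mart\'inez-Trivi\~no and dos Santos classified the non-degenerate singularities and the isolated singularities of weighted maximal surfaces in $\Lor$, for real analytic weights depending on the height. We give a short proof of both classifications. For isolated singularities, the geometric part of the proof is a single count of nodal arcs, as in Lewy's theorem on harmonic homeomorphisms. It needs neither Bartnik's theorem nor Calabi's correspondence, and it shows that the hypothesis of non-vanishing Gaussian curvature is always satisfied.
\end{abstract}

\section{Introduction}

Let $\Lor$ be $\R^3$ with the metric $\langle\cdot,\cdot\rangle=dx^2+dy^2-dz^2$, and let $\varphi$ be a real analytic function on an open interval $I$. A spacelike surface $\Sigma$ with height $z$ in $I$ is called \emph{$\pe$-maximal} if it is stationary for the weighted area
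\[
\int_\Sigma e^{-\varphi(z)}\,d\Sigma .
\]
Equivalently, its mean curvature vector is $\dot\varphi\,\vec e_3^{\,\perp}$, where $\vec e_3=(0,0,1)$. For a graph $z=f(x,y)$, which we always orient by its upward normal, this is the equation
\begin{equation}\label{graph}
\dv\Big(\frac{Df}{W}\Big)=\frac{\dot\varphi(f)}{W},\qquad W=\sqrt{1-|Df|^2}>0 .
\end{equation}
A constant $\varphi$ gives maximal surfaces, $\varphi(z)=z$ gives translating solitons, and $\varphi(z)=\alpha\log z$ gives singular $\alpha$-maximal surfaces.

Isolated singularities of maximal surfaces were studied in \cite{Ko,Ec,FLS}, and maximal surfaces with singular curves, or maxfaces, in \cite{UY}. For general mean curvature equations, Bartnik \cite{Ba} showed that a graph is asymptotic to a half light cone at a non-removable isolated singularity. G\'alvez, Jim\'enez and Mira \cite{GJM} classified such singularities for graphs of prescribed positive analytic mean curvature $\mathcal H(x,y,z)$ whose Gaussian curvature does not vanish. Mart\'inez, Mart\'inez-Trivi\~no and dos Santos \cite{MMS} then introduced $\pe$-maxfaces (Definition \ref{maxface}) and obtained the two classification theorems that we reprove here.

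Fix $p\in\Lor$ with height $p_3\in I$. After a horizontal translation, $p=(0,0,p_3)$. Put $n(u)=(\cos u,-\sin u,1)$. Given real analytic functions $A,B$ without common zeros, let $\psi^{A,B}(u,v)$ be the solution of the $\pe$-maximal system \eqref{system} with Cauchy data
\begin{equation}\label{cauchy}
\psi(u,0)=p+\int_0^uA(t)\,n(t)\,dt,\qquad \psi_v(u,0)=B(u)\,n(u).
\end{equation}

\begin{main}\label{thA}
Let $\mathcal M_1$ be the class of germs of $\pe$-maxfaces at a non-degenerate singular point with image $p$, up to holomorphic changes of parameter and rotations about the vertical line through $p$. Let $\mathcal M_2$ be the class of pairs $(A,B)$ of real analytic functions on some interval $(-\varepsilon,\varepsilon)$ with $A^2+B^2\neq0$, two pairs being identified if they agree for $\varepsilon$ small enough. Then $(A,B)\mapsto\psi^{A,B}$ is a bijection from $\mathcal M_2$ onto $\mathcal M_1$.
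\end{main}

Let $\mathscr P$ be the class of regular analytic Jordan curves that are star-shaped about the origin of $\R^2$. As in \cite[Section 5.3]{MMS}, this means the parametrized curves
\[
\gamma(u)=b(u)(\sin u,\cos u),
\]
where $b$ is real analytic, $2\pi$-periodic and nowhere zero.

\begin{main}\label{thB}
Let $\mathcal M$ be the class of spacelike $\pe$-maximal vertical graphs with a non-removable isolated singularity at $p$, two graphs being identified if they agree near $p$. For $\gamma\in\mathscr P$, put $B=e^{\varphi(p_3)}b$ and $\Sigma_B=\psi^{0,B}(\{0<v<\varepsilon\})$, with $\varepsilon$ small. Then $\gamma\mapsto\Sigma_B$ is a bijection from $\mathscr P$ onto $\mathcal M$. Moreover, every graph in $\mathcal M$ has positive Gaussian curvature near $p$.
\end{main}

These are Theorems A and B of \cite{MMS}, with the same correspondences; Remarks \ref{remA} and \ref{remB} explain the normalizations. There the weight is written $\varphi^*$, and non-vanishing of the Gaussian curvature near $p$ is part of the definition of $\mathcal M$. The last assertion of Theorem \ref{thB} shows that this hypothesis is redundant. The analogous redundancy for prescribed mean curvature, which we do not treat, was conjectured in \cite{GJM}.

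We keep the general plan of \cite{GJM,MMS}: pass to conformal parameters, extend the parametrization across the singularity, and normalize its Cauchy data. The simplification lies in how the singularity is analyzed. In \cite{MMS}, Bartnik's theorem and the curvature hypothesis give the univalence of $Df$. An energy estimate and the Courant--Lebesgue lemma then determine the conformal type, and a theorem of Heinz gives boundary regularity. Finally, two nodal arguments exclude branch points and degenerate points, the second one on a partner surface in $\R^3$ given by Calabi's correspondence.

We replace these steps by one observation. In conformal parameters, the horizontal projection $w=x+iy$ of the graph is an \emph{injective} solution of the \emph{linear} equation
\begin{equation}\label{linear}
\dv(\sigma\nabla w)=0,\qquad \sigma=e^{-\varphi(z)} .
\end{equation}
Since $z$ is a Lipschitz function of $w$, regularity up to the singularity follows from the linear theory. Since a punctured line consists of two rays, a linear combination of $x$ and $y$ has at most two nodal arcs running into the singularity. This count settles the conformal type, the absence of branch points, the non-degeneracy and the embeddedness of the limit curve. At an interior point it is the classical argument for Lewy's theorem \cite{Le}, extended to equations in divergence form in \cite{AN}; we also apply it along a boundary circle that collapses to a point. For constant $\varphi$, the same conclusions were drawn from injectivity in \cite[Section 2.1]{FLS}, by means of the Weierstrass representation.

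Section \ref{sec2} collects the classical results we use and some identities for the Gauss map. Theorem \ref{thA} is proved in Section \ref{sec3}, and Theorem \ref{thB} in Section \ref{sec4}. No result of \cite{MMS} or \cite{GJM} is assumed.

\section{Maxfaces and their Gauss map}\label{sec2}

\subsection{Classical tools}

We use the Cauchy--Kovalevskaya theorem, the existence of isothermal parameters, and the fact that a doubly connected Riemann surface is biholomorphic to some $\{r_0<|\zeta|<r_2\}$ with $0\le r_0<r_2\le\infty$.

We also use three facts on linear equations. Let $U\subset\C$ be a round disk or annulus, let $\sigma\in C^0(\overline U)$ be positive, and let $F\in L^\infty(U)$. Suppose that $\chi\in H^1(U)\cap C^0(\overline U)$ has smooth boundary values and solves $\dv(\sigma\nabla\chi)=F$ weakly. By Theorems 8.29, 8.34 and 6.14 of \cite{GT} and the uniqueness of weak solutions:
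\begin{itemize}
\item[(L1)] $\chi\in C^{\alpha}(\overline U)$ for some $\alpha\in(0,1)$;
\item[(L2)] if $\sigma\in C^{\alpha}(\overline U)$, $0<\alpha<1$, then $\chi\in C^{1,\alpha}(\overline U)$;
\item[(L3)] if $\sigma=1$ and $F\in C^{\alpha}(\overline U)$, $0<\alpha<1$, then $\chi\in C^{2,\alpha}(\overline U)$.
\end{itemize}
Finally, like \cite{GJM,MMS}, we use the analyticity of regular solutions of analytic elliptic problems, for which we refer to Morrey \cite{Mo}:
\begin{itemize}
\item[(M)] $C^2$ solutions of an analytic quasilinear elliptic equation, or of a system $\Delta\psi=G(\psi,\nabla\psi)$ with $G$ analytic, are analytic. A solution of such a system in $C^{2,\alpha}(\overline U)$ with analytic boundary values extends analytically across $\partial U$.
\end{itemize}

\subsection{The equations in a conformal parameter}

Identify $\Lor$ with $\C\times\R$, so that $n(u)=(e^{-iu},1)$. For a map $\psi=(w,z)$ of the variable $\xi=u+iv$, set
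\begin{align*}
Q&=\langle\psi_\xi,\psi_\xi\rangle=w_\xi\,\overline{w_{\cxi}}-z_\xi^2,\\
E&=2\langle\psi_\xi,\psi_{\cxi}\rangle=|w_\xi|^2+|w_{\cxi}|^2-2|z_\xi|^2,
\end{align*}
and let $J=|w_\xi|^2-|w_{\cxi}|^2$ be the Jacobian of $w$. We call $\psi$ \emph{conformal} if $Q=0$. In that case the induced metric is $E|d\xi|^2$, and
\begin{equation}\label{E}
|z_\xi|^2=|w_\xi|\,|w_{\cxi}|,\qquad E=(|w_\xi|-|w_{\cxi}|)^2 .
\end{equation}

If $\psi$ is a conformal parametrization of a spacelike graph, with unit normal $N=(Df,1)/W$, then
\[
\Delta\psi=E\,\dv(Df/W)\,N,\qquad
N/W=\vec e_3^{\,\perp}=\vec e_3+E^{-1}(z_u\psi_u+z_v\psi_v).
\]
Hence \eqref{graph} is equivalent to
\begin{equation}\label{system}
4\psi_{\xi\cxi}=\dot\varphi(z)\big(E\,\vec e_3+2z_\xi\psi_{\cxi}+2z_{\cxi}\psi_\xi\big).
\end{equation}
This system makes sense for any map, and its horizontal part is \eqref{linear}. It is invariant under holomorphic and antiholomorphic changes of parameter.

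\begin{definition}[\cite{MMS}]\label{maxface}
A \emph{$\pe$-maxface} is a conformal solution $\psi$ of \eqref{system} on a Riemann surface such that $d\psi$ is nowhere zero and $E\not\equiv0$. Its \emph{singular points} are the zeros of $E$.
\end{definition}

Maxfaces are analytic by (M). Where $w_\xi\neq0$, the \emph{Gauss map} is $g=z_\xi/w_\xi$; it does not depend on the holomorphic parameter. The next identities are a form of the Weierstrass-type formulas of \cite[Section 3]{MMS}.

\begin{lemma}
Let $\psi$ be a conformal solution of \eqref{system} with $h=w_\xi\neq0$. Then
\begin{gather}
z_\xi=gh,\qquad w_{\cxi}=\bar g^2\bar h,\label{g1}\\
E=|h|^2(1-|g|^2)^2,\qquad J=|h|^2(1-|g|^4),\label{g2}\\
(1+|g|^2)\,dz=g\,dw+\bar g\,d\bar w,\label{g3}\\
4g_{\cxi}=\dot\varphi\,\bar h\,(1-|g|^4).\label{g4}
\end{gather}
\end{lemma}

\begin{proof}
The equation $Q=0$ gives \eqref{g1}, and \eqref{g2}, \eqref{g3} follow by substitution. By \eqref{g1}, the system reads
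\[
4z_{\xi\cxi}=\dot\varphi\,|h|^2(1+|g|^2)^2,\qquad
4w_{\xi\cxi}=2\dot\varphi\,|h|^2\,\bar g\,(1+|g|^2).
\]
Inserting this in $h\,g_{\cxi}=z_{\xi\cxi}-g\,w_{\xi\cxi}$ gives \eqref{g4}.
\end{proof}

\section{Non-degenerate singularities}\label{sec3}

At a singular point $q$ of a maxface, \eqref{E} and $d\psi\ne0$ give $|w_\xi|=|w_{\cxi}|=|z_\xi|\neq0$. So $g$ is analytic near $q$, and the singular set there is $\{|g|=1\}$. By \eqref{g3}, the Euclidean unit vector $\nu$ in the direction of $(-2\bar g,1+|g|^2)$ is a Euclidean normal to $\psi$. The point $q$ is called \emph{non-degenerate} if $\lambda=\det(\psi_u,\psi_v,\nu)$ satisfies $d\lambda(q)\neq0$. Since $\lambda=J/\nu_3$, formula \eqref{g2} shows that
\begin{equation}\label{nondeg}
q\ \text{is non-degenerate}\iff d|g|\neq0\ \text{at }q .
\end{equation}

\subsection{The Cauchy problem}

\begin{proposition}\label{exist}
Let $A,B$ be real analytic, without common zeros, on an open interval $L\ni0$. Then \eqref{system} has a unique analytic solution $\psi^{A,B}$ near $L\times\{0\}$ with the data \eqref{cauchy}. On a small enough neighborhood it is a maxface whose singular set is $\{v=0\}$ and consists of non-degenerate points. Moreover,
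\begin{equation}\label{gexp}
g(u,v)=e^{iu}(1-v)+O(v^2).
\end{equation}
\end{proposition}

\begin{proof}
Existence and uniqueness are given by the Cauchy--Kovalevskaya theorem. The product of \eqref{system} with $\psi_\xi$ is $Q_{\cxi}=\dot\varphi\,z_{\cxi}\,Q$, so the Hopf differential $e^{-\varphi(z)}Q\,d\xi^2$ is holomorphic. It vanishes on $\{v=0\}$, where $\psi_\xi=\frac12(A-iB)\,n$ is null. Hence $Q\equiv0$.

On $\{v=0\}$ we also have $w_\xi\neq0$ and $g=e^{iu}$. By \eqref{g4}, $g_{\cxi}=0$ there, that is, $g_v=ig_u=-e^{iu}$. This proves \eqref{gexp}, and the other assertions follow from \eqref{g2} and \eqref{nondeg}.
\end{proof}

\subsection{The canonical parameter and the classification}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $q$ be a non-degenerate singular point of a maxface $\psi$, with $\psi(q)=p$. The rotation $w\mapsto e^{it}w$ preserves \eqref{system} and multiplies $g$ by $e^{-it}$, so exactly one rotation makes $g(q)=1$. We apply it.

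At $q$ we have $g_{\cxi}=0$ by \eqref{g4} and $dg\neq0$ by \eqref{nondeg}. Thus $g$ is an analytic local diffeomorphism, and $u\mapsto g^{-1}(e^{iu})$ is a regular analytic curve through $q$. Its holomorphic extension defines the unique holomorphic parameter centered at $q$ in which $g(u,0)=e^{iu}$. We call this parameter \emph{canonical}.

In the canonical parameter, \eqref{g1} gives $dw=e^{-iu}dz$ at the points of $\{v=0\}$. Therefore $\psi$ has the data \eqref{cauchy} with
\[
A=z_u(\cdot,0),\qquad B=z_v(\cdot,0),
\]
and $A^2+B^2\neq0$ because $d\psi\neq0$. This pair depends only on the class of $\psi$ in $\mathcal M_1$, and $\psi=\psi^{A,B}$ by uniqueness. Conversely, \eqref{gexp} shows that $\psi^{A,B}$ is already given in its canonical parameter, so its pair is $(A,B)$. The two maps are therefore inverse to each other.
\end{proof}

\begin{remark}\label{remA}
The normalization $g(q)=1$ is built into the canonical parametrization of \cite{MMS}. If rotated germs are not identified, then $g(q)\in\Sone$ is the only further invariant. For a fixed $\varepsilon$, Proposition \ref{exist} and analytic continuation show that the pairs defined on all of $(-\varepsilon,\varepsilon)$ correspond exactly to the germs whose canonical parametrization extends as a maxface along that interval.
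\end{remark}

\section{Conelike singularities}\label{sec4}

Let $f$ be a $C^2$ solution of \eqref{graph} on a punctured disk centered at the origin. Since $|Df|<1$, it extends to a $1$-Lipschitz function on the disk, and we assume $f(0)=p_3$. The singularity is \emph{removable} if this extension is a $C^2$ solution. Nothing is assumed about the curvature.

By (M), the induced metric is analytic on the punctured disk. It is thus conformal to some $\{r_0<|\zeta|<r_2\}$, $r_0\ge0$, with the puncture corresponding to the inner end. Fix $r_1\in(r_0,r_2)$ and put
\[
\Omega=\{r_0<|\zeta|<r_1\},\qquad \Gamma=\{|\zeta|=r_0\},
\]
so that $\Gamma$ is a circle or a point. The conformal parametrization $\psi=(w,z)$ of the graph solves \eqref{system}. It is continuous on $\overline\Omega$, analytic on $\overline\Omega\setminus\Gamma$, and equal to $p$ exactly on $\Gamma$. Moreover $z=f\circ w$, and $w$ is a diffeomorphism of $\Omega$ onto a punctured neighborhood of $0$.

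When $\Gamma$ is a circle we also use the parameter $\xi=u+iv\in\C/2\pi\Z$ given by $\zeta=r_0e^{-i\xi}$. Then $\Gamma=\{v=0\}$, and $\Omega$ lies in $\{v>0\}$.

\subsection{Regularity and nodal arcs}

\begin{lemma}\label{regular}
The map $\psi$ extends analytically to a neighborhood of $\Gamma$, as a conformal solution of \eqref{system}.
\end{lemma}

\begin{proof}
Let $U$ be the interior of $\overline\Omega$, an annulus or a disk. The coefficient $\sigma$ in \eqref{linear} is continuous and positive on $\overline U$. For $t>0$, the truncation $x^t=\sgn(x)\max(|x|-t,0)$ is Lipschitz and vanishes near $\Gamma$. Multiplying $\dv(\sigma\nabla x)=0$ by $x^t$ and integrating gives
\[
\int_U\sigma\,|\nabla x^t|^2=\int_{|\zeta|=r_1}\sigma\,x^t\,\partial_rx .
\]
The right side stays bounded as $t\to0$, and $x^t\to x$ uniformly. So $x\in H^1(U)$, and likewise $y\in H^1(U)$. Equation \eqref{linear} holds weakly on $U$, because $C_c^\infty(\Omega)$ is dense in $H^1_0(U)$: a point has zero capacity in the plane.

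By (L1), $w\in C^\alpha(\overline U)$. Since $f$ is Lipschitz, $z=f\circ w$ and $\sigma$ are also in $C^\alpha(\overline U)$. By (L2), $w\in C^{1,\alpha}(\overline U)$, and hence $z=f\circ w$ is Lipschitz. The right side of \eqref{system} is now bounded, and \eqref{system} holds weakly on $U$ by the same density. Applying (L2) to the Laplacian gives $\psi\in C^{1,\alpha}(\overline U)$, and then (L3) gives $\psi\in C^{2,\alpha}(\overline U)$. Finally (M) provides the extension, on which $Q=0$ and \eqref{system} persist by analyticity.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{count}
Let $\ell:\C\to\R$ be a non-zero real linear form, and let $\chi=\ell\circ w$.
\begin{itemize}
\item[(a)] If $\Gamma$ is a circle, then $\chi_v(\cdot,0)$ has at most two zeros in $\R/2\pi\Z$, counted with multiplicity.
\item[(b)] If $\Gamma$ is a point, then $d\chi\neq0$ at that point.
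\end{itemize}
\end{lemma}

\begin{proof}
By a \emph{nodal arc} we mean an arc in $\Omega\cap\{\chi=0\}$ that tends to a point of $\Gamma$. Its image under $w$ is a connected subset of $\ker\ell\setminus\{0\}$ with $0$ in its closure. So the image contains an initial segment of one of the two rays of $\ker\ell\setminus\{0\}$. Since $w$ is injective, \emph{there cannot be three pairwise disjoint nodal arcs}.

Let $q\in\Gamma$. We work in a parameter $\xi=re^{i\theta}$ centered at $q$, namely $\zeta$ if $\Gamma$ is a point and a real translate of $u+iv$ otherwise. As $w$ is open on $\Omega$, the analytic function $\chi$ does not vanish identically near $q$. Let $P$ be the first non-zero homogeneous term of its Taylor series, and let $k\geq1$ be its degree. By \eqref{linear},
\[
\Delta\chi=\dot\varphi\,\nabla z\cdot\nabla\chi=O(r^{k-1}),
\]
so $P$ is harmonic. Thus
\[
r^{-k}\chi(re^{i\theta})=c\,\sin k(\theta-\theta_0)+O(r),\qquad c\neq0,
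\]
where the left side is analytic in $(r,\theta)$ up to $r=0$. By the implicit function theorem, $\chi$ vanishes on $2k$ arcs leaving $q$ in the distinct directions $\theta_0+j\pi/k$.

If $\Gamma$ is a point, all of them are nodal arcs. Then $2k\le2$, which is (b).

If $\Gamma$ is a circle, then $\chi(u,0)=0$, so we can take $\theta_0=0$ and $P=c\operatorname{Im}\xi^k$. The $k-1$ arcs with $0<j<k$ enter $\Omega$, while $\chi_v(u,0)=ck\,u^{k-1}+O(u^k)$. Hence a zero of $\chi_v(\cdot,0)$ of multiplicity $m$ is the endpoint of $m$ nodal arcs. Short arcs with different endpoints or directions are disjoint, and (a) follows.
\end{proof}

\subsection{The case of an annulus}

\begin{proposition}\label{annulus}
If $\Gamma$ is a circle, then $\psi=\psi^{0,B}$ near $\Gamma$ after a change of conformal parameter that preserves $\Gamma$ and the side $\{v>0\}$. Here $B$ is real analytic, $2\pi$-periodic and nowhere zero.
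\end{proposition}

\begin{proof}
Put $\beta=z_v(\cdot,0)$. On $\Gamma$ we have $\psi_u=0$, so $Q=0$ gives $|w_v(\cdot,0)|=|\beta|$. In particular $\beta\not\equiv0$, by Lemma \ref{count}(a). The quotient $\omega=w_v(\cdot,0)/\beta$ of analytic functions of one variable has modulus one, so it has no poles and defines an analytic map $\omega:\R/2\pi\Z\to\Sone$. Lemma \ref{count}(a) now says that, for every $\ell\ne0$,
\begin{equation}\label{two}
\beta\cdot(\ell\circ\omega)\ \text{has at most two zeros, counted with multiplicity.}
\end{equation}

\emph{The function $\beta$ has no zeros.} Choose $\ell$ with $\ell(\omega(0))=0$. A periodic function with a simple zero changes sign and so has another zero. Hence $\ell\circ\omega$ has at least two zeros counted with multiplicity, and \eqref{two} leaves none for $\beta$.

\emph{The map $\omega$ is a diffeomorphism.} Let $a\in\Sone$. As $t\to0^+$, the points $w^{-1}(t\sgn(\beta)\,a)$ accumulate at some $(u_0,0)\in\Gamma$. Since $w=v\beta(u)\omega(u)+O(v^2)$, we get $\omega(u_0)=a$. So $\omega$ is onto. Now take $\ell$ with kernel $\R a$. Then $\ell\circ\omega$ vanishes on the two non-empty sets $\omega^{-1}(a)$ and $\omega^{-1}(-a)$. By \eqref{two}, each of them consists of one simple zero. Thus $\omega$ takes the value $a$ exactly once, and with non-zero derivative.

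Replacing $u$ by $-u$ if necessary, we can write $\omega(u)=e^{-is(u)}$, with $s$ analytic, $s'>0$ and $s(u+2\pi)=s(u)+2\pi$. The holomorphic extension of $s$ is a biholomorphism between neighborhoods of $\Gamma$ in $\C/2\pi\Z$, and it preserves the side $\{v>0\}$. In this new parameter, $\psi$ has the data \eqref{cauchy} with $A=0$ and $B\circ s=\beta/s'$. Hence $\psi=\psi^{0,B}$ by the uniqueness in Proposition \ref{exist}.
\end{proof}

\subsection{The case of a punctured disk}

\begin{proposition}\label{disk}
If $\Gamma$ is a point, then the singularity is removable.
\end{proposition}

\begin{proof}
By Lemma \ref{count}(b), $\ell\circ dw\neq0$ at $\Gamma$ for every $\ell\ne0$, so $J\neq0$ there. Hence $f=z\circ w^{-1}$ is analytic at the origin. By \eqref{E}, $J\neq0$ implies $E>0$. So the graph is spacelike at $p$, and \eqref{graph} holds there by continuity.
\end{proof}

\subsection{Existence and classification}

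\begin{proposition}\label{cone}
Let $B$ be real analytic, $2\pi$-periodic and nowhere zero. For small $\varepsilon$, the surface $\Sigma_B$ belongs to $\mathcal M$ and has positive Gaussian curvature. Its germ at $p$ determines $B$.
\end{proposition}

\begin{proof}
By uniqueness, $\psi=\psi^{0,B}$ is $2\pi$-periodic in $u$, so it is defined near $\{v=0\}$ in $\C/2\pi\Z$. It satisfies
\begin{equation}\label{psiexp}
\psi(u,v)=p+v\,B(u)\,n(u)+O(v^2).
\end{equation}
Write $w=v\,\widetilde w$, with $\widetilde w$ analytic and $\widetilde w(u,0)=B(u)e^{-iu}$. The map
\[
(u,v)\longmapsto\big(\widetilde w/|\widetilde w|,\ v\,|\widetilde w|\big)\in\Sone\times\R
\]
sends $\{v=0\}$ diffeomorphically onto $\Sone\times\{0\}$ and has invertible differential there. It is therefore a diffeomorphism between neighborhoods of these circles, and it preserves the sign of the second coordinate. For $v>0$ its components are the polar coordinates of $w$. So $\Sigma_B$ is the graph of a function $f$ over a punctured neighborhood of $0$. By Proposition \ref{exist}, this graph is spacelike and $f$ solves \eqref{graph}. By \eqref{psiexp}, $(f-p_3)/|w|\to\sgn B$ at the origin. Hence $f$ is not differentiable there, and $\Sigma_B\in\mathcal M$.

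By \eqref{gexp} and \eqref{g2}, for small $v>0$ we have $|g|<1$, and both $g$ and $w$ have positive Jacobian. From \eqref{g3} and \eqref{gexp},
\[
f_x-if_y=\frac{2g}{1+|g|^2},\qquad W=\frac{1-|g|^2}{1+|g|^2}=v+O(v^2).
\]
The map $g\mapsto2g/(1+|g|^2)$ is an orientation preserving diffeomorphism of the open unit disk. So $(x,y)\mapsto(f_x,-f_y)$ has positive Jacobian, and the Gaussian curvature $K=-W^{-4}\det D^2f$ is positive.

Finally, $(\psi-p)/W\to B(u)\,n(u)$ uniformly as $v\to0^+$. Therefore
\begin{equation}\label{limit}
\Big\{\text{limit values of }\frac{(x,y,f-p_3)}{W}\text{ at the origin}\Big\}=\{B(u)\,n(u):u\in\R\}.
\end{equation}
The left side depends only on the germ of the graph. The right side determines $B$, since it meets the line $\R\,n(u)$ only at $B(u)\,n(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Proposition \ref{cone}, the map $\gamma\mapsto\Sigma_B$ takes values in $\mathcal M$ and is injective. For any graph in $\mathcal M$, the set $\Gamma$ is a circle by Proposition \ref{disk}, so the graph agrees near $p$ with some $\Sigma_B$ by Proposition \ref{annulus}. Thus the map is onto, and the assertion on the curvature follows from Proposition \ref{cone}.
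\end{proof}

\begin{remark}\label{remB}
The graph $\Sigma_B$ is asymptotic to the upper light cone at $p$ if $b>0$, and to the lower one if $b<0$. So, for equation \eqref{graph}, Bartnik's theorem comes out of the proof. The functions $b(u)$ and $-b(u+\pi)$ define curves of $\mathscr P$ with the same image. If curves are regarded as subsets of the plane, Theorem \ref{thB} thus assigns to each of them exactly one upper and one lower singularity.
\end{remark}

\end{document}
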